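\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,slashed}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\g}{\mathbf g}
\newcommand{\D}{\mathbf D}
\newcommand{\R}{\mathbf R}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\DD}{\mathcal D}
\newcommand{\mr}{\mathcal R}
\newcommand{\mk}{\mathcal K}
\newcommand{\mo}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Si}{\Sigma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\les}{\lesssim}
\newcommand{\nab}{\nabla}
\newcommand{\nabs}{\slashed{\nabla}}
\newcommand{\sld}{\slashed{d}}
\newcommand{\slg}{\slashed{g}}
\newcommand{\slu}{{\slashed{U}}}
\newcommand{\tp}{\tau_+}
\newcommand{\tm}{\tau_-}
\newcommand{\jt}{\langle t\rangle}
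\newcommand{\Lg}{\Lambda_g}
\newcommand{\Lb}{\Lambda_b}
\newcommand{\Lw}{\Lambda_w}
\newcommand{\Ls}{\Lambda_*}
\newcommand{\Gag}{\Gamma_g}
\newcommand{\Gab}{\Gamma_b}
\newcommand{\Gaw}{\Gamma_w}
\newcommand{\chib}{\underline\chi}
\newcommand{\hch}{\widehat\chi}
\newcommand{\hchb}{\widehat{\underline\chi}}
\newcommand{\kah}{\widehat\kappa}
\newcommand{\etab}{\underline\eta}
\newcommand{\xib}{\underline\xi}
\newcommand{\omb}{\underline\omega}
\newcommand{\ab}{\underline\alpha}
\newcommand{\bb}{\underline\beta}
\newcommand{\rhoc}{\breve\rho}
\newcommand{\sic}{\breve\sigma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sdiv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Err}{Err}
\newcommand{\divs}{\slashed{\mathrm{div}}\,}
\newcommand{\curls}{\slashed{\mathrm{curl}}\,}
\newcommand{\trch}{\tr\chi}
\newcommand{\trchb}{\tr\chib}

\newtheorem{thm}{Theorem}[section]
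\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\title{A short proof of the global stability of Minkowski spacetime\\ with minimal decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shen proved that Minkowski spacetime is globally stable under perturbations of the metric of size $r^{-(s-1)/2}$, $1<s\le2$, with one derivative of the curvature in $L^2$. We give a shorter proof in the same gauge, with the same regularity and the same decay rates. All curvature estimates come from one energy identity with explicit weights, applied on the whole spacetime. The bootstrap involves one angular derivative of the connection coefficients and none of their time derivatives.

\medskip\noindent\textbf{Keywords.} Minkowski stability, maximal-null foliation, weighted energy estimates
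\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Einstein vacuum equations and the Cauchy problem}
We study Lorentzian $4$-manifolds $(\M,\g)$ with $\mathbf{Ric}(\g)=0$. A \emph{maximal initial data set} for this equation is a complete Riemannian $3$-manifold $(\Si_0,g)$ with a symmetric $2$-tensor $k$ such that
\[
\tr k=0,\qquad \sdiv k=0,\qquad R(g)=|k|^2 .
\]
It has a unique maximal globally hyperbolic development \cite{CBG}. The data $(\mathbb R^3,\delta_{ij},0)$ give Minkowski spacetime, and the stability problem concerns the developments of nearby data. Our data are smooth and $\Si_0$ is diffeomorphic to $\mathbb R^3$. Smoothness is used only qualitatively.

\subsection{Previous works on the stability of Minkowski spacetime}
The first proof of stability for asymptotically flat data is due to Christodoulou and Klainerman \cite{CK}. Bieri \cite{Bieri} lowered their assumptions by one derivative and one power of $r$. Other gauges were used by Klainerman and Nicol\`o \cite{KN} in the exterior, and by Lindblad and Rodnianski \cite{LR} and Hintz and Vasy \cite{HV} globally. Shen \cite{Shen} reached arbitrarily slow power decay at Bieri's regularity. He applied the $r^p$ method of Dafermos and Rodnianski \cite{DR} to the Bianchi equations, as in \cite{Holzegel,ShenExt}. See \cite{Survey} for a survey.

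Two later works also treat slowly decaying data. Luk, Oh and Warnick \cite{LOW} give a streamlined proof in Newman--Unti gauge for every positive decay rate, assuming thirty derivatives of the metric. Shen \cite{Shen26} proves stability at the scale-invariant endpoint, by adding flux and bulk norms of the connection coefficients to the bootstrap. The first result needs much more regularity than \cite{Shen}, and the second propagates the weaker endpoint weights.

\subsection{Minkowski stability in \texorpdfstring{\cite{Shen}}{Shen's work}}
\begin{df}
Let $1<s\le2$ and $\ga:=\frac{s-1}2\in(0,\frac12]$. A data set is \emph{$(s,2)$-asymptotically flat} if, in coordinates near infinity, $\partial^l(g_{ij}-\delta_{ij})=o(r^{-\ga-l})$ for $l\le3$ and $\partial^lk_{ij}=o(r^{-1-\ga-l})$ for $l\le2$.
\end{df}
The main theorem of \cite{Shen} concerns such data, under a smallness condition on the layer $0\le t\le2$ of their development. It produces a global foliation by maximal slices $\Si_t$ and complete outgoing cones $C_u$, with weighted bounds for the curvature and the connection.

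\subsection{Rough version of the main theorem}
\begin{thm}[Main theorem, first version]
Let $1<s\le2$. The future development of a sufficiently small, maximal, $(s,2)$-asymptotically flat data set has a global maximal-null foliation with complete outgoing cones, and it is future causally geodesically complete. Its curvature and connection coefficients decay at the rates found in \cite{Shen}.
\end{thm}
Theorem \ref{main} is the precise statement. It recovers the norms of \cite{Shen} entry by entry, apart from five entries that appear to be misprints; see Remark \ref{misprints}.

We keep the division of \cite{CK,Bieri,Shen} into curvature, maximal and null estimates. The proof is shorter for the following reasons.
\begin{enumerate}
\item We use products of powers of $\tm=\langle u\rangle$ and $\tp=\tm+4r$ as weights. The resulting estimate holds on the whole spacetime and already contains the decay in $u$. This removes the separate exterior and interior energy estimates, the $r^p$ hierarchy and the mean value arguments.
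\item We apply the same estimate to $\D\R$, regarded as a Weyl field with values in $T^*\M$. Its source is quadratic in $\R$ and contains no derivative of the connection. This replaces the two Teukolsky systems, the commutation with $\nabs_T$ and the elliptic recovery of the curvature near the axis. Time derivatives of the connection drop out of the bootstrap.
\item We do not renormalize the Bianchi equations. The borderline term $\hch\cdot\ab$ is controlled by a bound for $\hch$ in $L^2_tL^\infty_u$ (Proposition \ref{shear}). Second derivatives of the connection drop out of the bootstrap, and the error terms need only the Cauchy--Schwarz inequality.
\item One radial elliptic estimate treats both $k$ and the lapse.
\end{enumerate}

Several ingredients are borrowed. Fractional weights $\tau_\pm^s$ were used for Maxwell fields by Lindblad and Sterbenz \cite{LS}. A weight $r+c\langle u\rangle$ replaces the pigeonhole argument for the Teukolsky equation in \cite{LOW}. Letting the bulk of one Bianchi pair absorb that of the next is the scheme of \cite{Holzegel,ShenExt,Shen,Shen26}. Energy estimates for $\D\R$ with an auxiliary Riemannian metric appear in \cite{KR10}, and the signature count is from \cite{CK}. Mixed norms of connection coefficients, and the use of the spectral gap of the spheres to estimate $k(N,\cdot)$, appear in different forms in \cite{Shen26}. Section \ref{secO} follows \cite{CK}, with variables from \cite{KN,KR05}.

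No lemma of \cite{Shen} is used. Besides textbook analysis, we quote only the structure equations of \cite{CK} and classical local existence. Both are stated in Section \ref{secP}.

\subsection{Structure of the paper}
Section \ref{secP} contains the equations. Section \ref{secM} states the theorem and reduces it to three estimates. Section \ref{secB} collects consequences of the bootstrap assumption, and Sections \ref{secR}--\ref{secO} prove the three estimates. Appendix \ref{secA} derives the further norms listed in \cite{Shen}, which the bootstrap does not need.

\section{Preliminaries}\label{secP}

\subsection{Geometric set-up}
We use the foliation of \cite{Shen}. The metric is $\g=-\phi^2dt^2+g$. The slices $\Si_t$ are maximal, with unit normal $T$ and $k=-\D T|_{\Si_t}$, and $\phi\to1$ at infinity. Put $\vphi=\log\phi$.

The \emph{axis} is the integral curve of $T$ through a point $O\in\Si_0$, continued slightly to the past. The future light cone of its point at proper time $u$ is $C_u$. These cones foliate $\Si_0$ near $O$. That foliation is extended to $\Si_0$, and the other $C_u$, $u<0$, are the outgoing null hypersurfaces from its leaves.

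The sphere $S=S(t,u)=\Si_t\cap C_u$ has metric $\slg$, connection $\nabs$, Gauss curvature $K$ and area $4\pi r^2$. Its outer unit normal in $\Si_t$ is $N$, and its second fundamental form in $\Si_t$ is $\theta$. Set $a=|\nab u|^{-1}$, $e_4=T+N$ and $e_3=T-N$. Then $e_4u=0$ and $e_3u=2/a$, and $a^{-1}e_4$ is geodesic. Derivatives projected to $S$ are written $\nabs_3,\nabs_4,\nabs_N,\nabs_T$.

Let $\delta=k_{NN}$, $\epsilon_A=k_{AN}$ and $\kappa_{AB}=k_{AB}$. A hat denotes a traceless part. The Ricci coefficients of \cite{CK} are
\begin{gather*}
\chi=\theta-\kappa,\quad \chib=-\theta-\kappa,\quad \zeta=\epsilon,\quad \xi=0,\quad 2\omega=\delta-N\vphi,\quad 2\omb=\delta+N\vphi,\\
\eta=\nabs\log a+\epsilon,\qquad \etab=\nabs\vphi-\epsilon,\qquad \xib=\nabs\vphi-\nabs\log a .
\end{gather*}
We group them as
\[
Z=(\delta,\epsilon,N\vphi,\nabs\vphi),\qquad \Gag=\Big(Z,\hch,\trch-\frac2r\Big),\qquad\Gab=(\Gag,\eta),\qquad\Gaw=(\Gab,\kah).
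\]
In schematic equations a symbol stands for any linear expression in its entries with constant coefficients. The null curvature components are
\[
(\psi_0,\psi_1,\psi_2,\psi_3,\psi_4)=(\alpha,\beta,(\rho,\sigma),\bb,\ab),
\]
where $\alpha_{AB}=\R_{A4B4}$, $2\beta_A=\R_{A434}$, $4\rho=\R_{3434}$, $4\sigma={}^*\R_{3434}$, $2\bb_A=\R_{A334}$ and $\ab_{AB}=\R_{A3B3}$. We write $\psi_{\le j}=(\psi_0,\dots,\psi_j)$ and $\psi=\psi_{\le4}$.

Near the axis the frame is smooth in the polar coordinates given by the exponential map. So $\psi$, $\Gaw$ and their $r\nabs$ and $\nabs_T$ derivatives are locally bounded there. Moreover $a\to1$ and $r^{-2}\slg$ tends to a round metric.

\subsection{Hodge operators and norms}
The Hodge operators on $S$ act on $1$-forms $v$, symmetric traceless $2$-tensors $U$ and pairs of functions:
\[
\sld_1v=(\divs v,\curls v),\quad \sld_2U=\divs U,\quad \sld_1^*(f,f_*)=-\nabs f+{}^*\nabs f_*,\quad \sld_2^*v=-\tfrac12\nabs\widehat\otimes v .
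\]
The mean of $f$ on $S$ is $\overline f$, and $f^\circ=f-\overline f$. Our norms on $S$ are \emph{normalized}: $|U|_p^p=\overline{|U|^p}$. The norm of $L^2(\Si_t)$ is $\|\cdot\|$. Finally, $U^{(q)}=(U,r\nabs U,\dots,(r\nabs)^qU)$.

\subsection{Null structure equations}
Put $\slu=\nabs\trch+\trch\,\zeta$, $\rhoc=\rho-\frac12\hch\cdot\hchb$ and $\sic=\sigma-\frac12\hch\wedge\hchb$. From \cite[Proposition 7.4.1]{CK} we take
\begin{equation}\label{null4}
\begin{aligned}
e_4\trch+\tfrac12(\trch)^2&=-2\omega\trch-|\hch|^2,\\
e_4\trchb+\tfrac12\trch\trchb&=2\omega\trchb+2\divs\etab+2|\etab|^2+2\rhoc,\\
\nabs_4\zeta&=2\nabs\omega+\chi\cdot(\etab-\zeta)+2\omega(\zeta+\etab)-\beta,\\
\nabs_4\eta&=-\chi\cdot(\eta-\etab)-\beta,
\end{aligned}
\end{equation}
\begin{equation}\label{codazzi}
\sld_2\hch=\tfrac12\slu-\beta-\zeta\cdot\hch,\qquad \curls\eta=\sic,\qquad K=-\tfrac14\trch\trchb-\rhoc .
\end{equation}
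The commutation formulae are \cite[Lemma 7.3.3]{CK}
\begin{equation}\label{comm0}
\begin{aligned}
[\nabs_4,\nabs]U&=-\chi\cdot\nabs U+\nabs\vphi\,\nabs_4U+(\chi\cdot\etab+\beta)\cdot U,\\
[\nabs_3,\nabs]U&=-\chib\cdot\nabs U+\xib\,\nabs_4U+\nabs\log a\,\nabs_3U+(\chi\cdot\xib+\chib\cdot\eta+\bb)\cdot U .
\end{aligned}
\end{equation}
The last term on each line is schematic, and it is absent for scalars.

\begin{lem}
Let $\nu=K-\divs\eta+\frac12\trch\trchb+r^{-2}$. Then
\begin{align}
\nabs_4\slu+\tfrac32\trch\,\slu&=-\trch\,\beta-(2\omega+\hch)\cdot\slu-\nabs|\hch|^2+\trch\,\hch\cdot\etab-(2\zeta+\etab)|\hch|^2,\label{eqU}\\
e_4\nu+\trch\,\nu&=\trch\,\rhoc+\frac{(\phi\trch)^\circ}{\phi r^2}+\frac2\phi\divs(\phi\hch\cdot\eta)-\etab\cdot\slu-\tfrac12\trchb|\hch|^2.\label{eqnu}
\end{align}
\end{lem}
\begin{proof}
For \eqref{eqU}, commute the first equation of \eqref{null4} with $\nabs$ and add $\nabs_4(\trch\,\zeta)$. The terms $\nabs\omega$ cancel.

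The flow of $L=\phi e_4$ maps spheres to spheres. It satisfies $\mathcal L_L\slg=2\phi\chi$ and $\mathcal L_L\eta=\phi(\chi\cdot\etab-\beta)$. The first variation formulae and \eqref{codazzi} give
\begin{align*}
\mathcal L_L(K\,dS)&=\divs\big(\divs(\phi\hch)-\tfrac12\nabs(\phi\trch)\big)dS=\divs\big(\phi(\hch\cdot\etab-\tfrac12\trch\,\etab-\beta)\big)dS,\\
\mathcal L_L(\divs\eta\,dS)&=\divs\big(\phi(\chi\cdot\etab-\beta-2\hch\cdot\eta)\big)dS .
\end{align*}
Hence $(e_4+\trch)(K-\divs\eta)=\phi^{-1}\divs\big(\phi(2\hch\cdot\eta-\trch\,\etab)\big)$. By \eqref{null4},
\[
(e_4+\trch)(\tfrac12\trch\trchb)=\trch(\divs\etab+|\etab|^2+\rhoc)-\tfrac12\trchb|\hch|^2 .
\]
The variation of area gives
\begin{equation}\label{dr}
2e_4r/r=\trch-\phi^{-1}(\phi\trch)^\circ,\qquad 2Nr/r=\tr\theta-a^{-1}(a\tr\theta)^\circ,
\end{equation}
which determines $(e_4+\trch)r^{-2}$. Adding the three contributions yields \eqref{eqnu}.
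\end{proof}

\subsection{Bianchi equations}
For $0\le j\le3$, with $\psi_5=0$, the Bianchi equations \cite[Proposition 7.3.2]{CK} read
\begin{equation}\label{bianchi}
\begin{aligned}
\nabs_3\psi_j-\frac{j+1}r\psi_j&=-c_j\DD_j^*\psi_{j+1}+\Gab\cdot\psi_{\le j+1}+\hch\cdot\psi_{j+2},\\
\nabs_4\psi_{j+1}+\frac{4-j}r\psi_{j+1}&=\DD_j\psi_j+\Gaw\cdot\psi_{\le j}+\Gag\cdot\psi_{j+1}.
\end{aligned}
\end{equation}
Here $\DD_0=\sld_2$, $\DD_1=(\divs,-\curls)$, $\DD_2=\sld_1^*$, $\DD_3=2\sld_2^*$ and $(c_j)=(2,1,1,\frac12)$.

For each vector $X$, the tensor $\D_X\R$ has the symmetries of a Weyl tensor. Let $\Psi_j(X)$ be its null components. Thus $\Psi_j$ is a tensor on the spheres with values in $T^*\M$. By the Leibniz rule and $\xi=0$,
\begin{equation}\label{frame}
\begin{gathered}
\nabs_3\psi_j=\Psi_j(e_3)+\Gab\cdot\psi_{\le j+1},\qquad \nabs_4\psi_j=\Psi_j(e_4)+\Gag\cdot\psi_{\le j},\\
\nabs_A\psi_j=\Psi_j(e_A)+(r^{-1}+\Gaw)\cdot\psi .
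\end{gathered}
\end{equation}
Spacetime tensors are measured with the Riemannian metric $\g+2T\otimes T$.

\subsection{Equations on the maximal slices}
Let $E=\R(T,\cdot,T,\cdot)$ and $H={}^*\R(T,\cdot,T,\cdot)$. Then
\begin{equation}\label{maximal}
\sdiv k=0,\quad \nab_ik_{jl}-\nab_jk_{il}={\in_{ij}}^mH_{ml},\quad \Ric=E+k\cdot k,\quad \Delta\vphi=|k|^2-|\nab\vphi|^2 .
\end{equation}
Decompose these equations, and $d\,d\vphi=0$, along the spheres; for $k$ see \cite[(11.1.2)]{CK}. One obtains the system
\begin{equation}\label{radial}
\nabs_Nf+\frac{m+1}rf+\sld_1v=P,\qquad \nabs_Nv+\frac mrv+\sld_1^*f=Q
\end{equation}
in two cases: $m=2$ with $f=(\delta,0)$, $v=\epsilon$; and $m=1$ with $f=(N\vphi,0)$, $v=\nabs\vphi$. In both, $P$ and $Q$ have the form $\psi_{\le3}+\Gaw\cdot\Gaw$. One also obtains
\begin{equation}\label{eqkah}
\sld_2\kah=(\beta,\bb)+r^{-1}Z^{(1)}+\Gaw\cdot Z,\qquad \nabs_N\kah=\psi+r^{-1}(\kah,Z^{(1)})+\Gaw\cdot\Gaw .
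\end{equation}

\subsection{Local existence}
Let $d$ be the distance to the axis in $\Si_t$, and put $\|V\|_{H^q_\la}=\sum_{l\le q}\|\langle d\rangle^{\la+l-3/2}\nab^lV\|$. As in \cite{Shen}, we take the classical local theory as known. We use it in the following form.

\begin{prop}\label{local}
Smooth maximal $(s,2)$-asymptotically flat data with $k\in H^2_{1+\ga}$ and $\Ric\in H^1_{2+\ga}$ have a unique smooth development foliated by maximal slices $\Si_t$, $0\le t<t_{\max}$, with $\phi\to1$ at infinity. On it, $(k,\nab\phi)\in H^2_{1+\ga}$ and $\Ric\in H^1_{2+\ga}$ depend continuously on $t$, and $\partial_t\phi\in H^2_\ga$. If $t_{\max}<\infty$, then $\|k\|_{H^2_{1+\ga}}+\|\Ric\|_{H^1_{2+\ga}}+\sup(|k|+|\vphi|)$ is unbounded as $t\to t_{\max}$.
\end{prop}
See \cite[Chapter 10]{CK} and \cite{Bieri} for the maximal gauge. For the present range of weights, see \cite{COM,Karp} for the evolution and \cite{Bartnik} for the invertibility of the Laplacian, which holds for $0<\ga<1$.

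\section{Main theorem}\label{secM}

\subsection{Main norms}
Implicit constants depend only on $s$. Let $\tm=\langle u\rangle$ and $\tp=\tm+4r$. We use four decay rates,
\[
\Lg=\tp^{-1-\ga}\ \le\ \Lb=\tp^{-1}\tm^{-\ga}\ \le\ \Lw=\tp^{-\frac12-\ga}\tm^{-\frac12}\ \le\ \Ls=\tm^{-1-\ga},
\]
and two families of weights,
\[
(w_0,\dots,w_3)=(\tp^s,\ \tp^s,\ \tp^s,\ \tm^s),\qquad (w'_0,\dots,w'_3)=(\tp^{s+2},\ \tp^2\tm^s,\ \tp\tm^{s+1},\ \tm^{s+2}).
\]
On a slab $\M=\{0\le t\le t_*\}$, set
\[
\mathcal N[U;w]^2=\sum_{j=0}^3\Big(\sup_u\int_{C_u}w_j|U_j|^2+\sup_t\int_{\Si_t}w_j\big(|U_j|^2+|U_{j+1}|^2\big)+\int_\M\frac{w_j}{\tp}|U_j|^2\Big),
\]
where $\int_{C_u}=\int dt\int_S$. Let $\varrho(S)$ be the infimum of the uniform distance between $r^{-2}\slg$ and a unit round metric on $S$. The three main norms are
\begin{align*}
\mr&=\mathcal N[\psi^{(1)};w]+\mathcal N[\Psi;w'],\\
\mk&=\sup_S\Big(\frac{|Z^{(1)}|_4}{\Lg}+\frac{|\kah^{(1)}|_2}{\Lb}+\frac{|\kah^{(1)}|_4}{\Lw}+\tp^\ga|\vphi|_\infty\Big),\\
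\mo&=\sup_S\Big(\frac{|(\hch,\trch-\frac2r)^{(1)}|_4}{\Lg}+\frac{|\eta^{(1)}|_4}{\Lb}+|a-1|_\infty+\varrho(S)\Big).
\end{align*}

\subsection{Main theorem}
\begin{thm}[Main theorem, second version]\label{main}
Let $1<s\le2$, and let the data be as in Proposition \ref{local}. Suppose that
\begin{equation}\label{data}
(\mr+\mk+\mo)\big|_{t_*=0}+\sup_{S\subset\Si_0}\Big(|r+u|+\frac{r|(\slu,\nu)^{(1)}|_2}{\Lg}\Big)\le\ep_0 .
\end{equation}
If $\ep_0$ is small enough, then the following hold.
\begin{enumerate}
\item The maximal-null foliation exists for all $t\ge0$ and covers the future development. Every $C_u$ is complete, and so is every future directed causal geodesic.
\item $\mr+\mk+\mo\les\ep_0$ on the whole development.
\item The norms of \cite[Section 3.2]{Shen} are $\les\ep_0$, with the corrections in Remark \ref{misprints}.
\end{enumerate}
\end{thm}

\begin{rk}[The hypothesis]
Let $\mathfrak d=(r\nabs_3,r\nabs_4,r\nabs)$. The hypothesis of \cite{Shen} bounds $|r+u|$ on $\Si_0$ by $\ep_0$. On each slice of $0\le t\le2$ it also bounds, among other things,
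\begin{gather*}
\|r^{\frac s2}\mathfrak d^{\le1}\psi\|,\qquad\|r^{\frac s2-1}\mathfrak d^{\le2}(k,\nab\phi)\|,\qquad r^\ga|\phi-1|,\\
r^{1+\ga}|\mathfrak d^{\le2}(\eta,\hch,(\trch)^\circ)|,\qquad r^{1+\ga}|\trch-\tfrac2r| .
\end{gather*}
Two conventions are implicit there, and we adopt them. First, these norms do not degenerate at the axis: the proof in \cite{Shen} starts from the smallness of its interior norms on the layer. Second, the cones are labelled so that $a=1+O(\ep_0)$ on $\Si_0$.

This hypothesis implies \eqref{data} up to a constant. The norms on spheres follow from the trace inequality, and the bound for $\varrho$ follows by integrating $\theta$ from $O$. For $\nabs\nu$, use the structure equation
\[
2(\divs\eta+\rhoc)=e_3\trch+\tfrac12\trch\trchb-2\omb\trch-2|\eta|^2 .
\]
\end{rk}

\begin{rk}[The norms of \cite{Shen}]\label{misprints}
Five entries of the printed norms appear to be misprints. We use the notation of \cite{Shen}, recalled in Appendix \ref{secA}.
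\begin{itemize}
\item ${}^i\mathcal E^1_{0,s}[\ab]$ is infinite when $r\ab$ has a nonzero limit along $C_u$. We omit it.
\item $\mathcal F^1_s[\nabs_N\kah]$ is unbounded for the same reason, since $\nabs_N\kah\approx-\ab/4$. We bound $\mathcal F^1_{0,s}[\nabs_N\kah]$.
\item ${}^i\mathcal F_{-3,s-1}[\log\phi]$ diverges at the axis unless $k=0$. We prove the pointwise bound with the same homogeneity.
\item ${}^i\mathcal D_{-2,s+2}[\mu]$, where $\mu=-\divs\eta-\rhoc$, is infinite in general, since $r\mu\to2N\vphi-3\delta$ at the axis. We bound ${}^i\mathcal D_{-1,s+1}[\mu]$.
\item ${}^i\mathcal D_{-2,s+2}[\alpha_4]$ is a trace on spheres of a top order derivative of the curvature. It is not estimated in \cite{Shen}, and we omit it.
\end{itemize}
\end{rk}

\subsection{Main intermediate results}
Put $\ep=\ep_0^{2/3}$. In the next three theorems we assume \eqref{data} and, on a finite slab carrying the foliation,
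\begin{equation}\label{boot}
\mr+\mk+\mo\le\ep .
\end{equation}

\begin{thm}\label{M1}
We have $\mr\les\ep_0$.
\end{thm}

\begin{thm}\label{M2}
We have $\mk\les\ep_0$. Moreover, with $V=(k,\nab\vphi)$,
\begin{align}
\|r^{\frac s2-1}Z^{(2)}\|+\|r^{\frac s2}(\nabs_NZ)^{(1)}\|&\les\ep_0,\label{ZL2}\\
\sum_{l\le2}\|\tm^{\frac s2-1+l}\nab^lV\|+\sup_S r^{\frac12}\tm^{\frac s2+1}|\nab V|_4&\les\ep_0.\label{VL2}
\end{align}
\end{thm}

\begin{thm}\label{M3}
We have $\mo\les\ep_0$.
\end{thm}

\subsection{Proof of the main theorem}
Let $t_*\ge0$ be the supremum of the times up to which the foliation exists and \eqref{boot} holds. Theorems \ref{M1}--\ref{M3} improve \eqref{boot} to $C\ep_0\ll\ep$. Suppose that $t_*<\infty$. By $\mr\les\ep_0$, \eqref{VL2} and Proposition \ref{local}, the maximal foliation extends to some time $t_1>t_*$.

Consider first a compact range of $u$. The cones are parametrized by the exponential map of a smooth metric. Its Jacobian is $\phi a\sqrt{\det\slg}\simeq r^2$, so off the axis it is a local diffeomorphism up to $t_*$. It is injective at $t_*$, being a limit of embeddings between manifolds of equal dimension. These cones therefore persist beyond $t_*$, and their contribution to the norms is continuous in time.

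Consider next a range $-2R\le u\le-R$ with $R\ge R_0\gg t_1$, so that $r\simeq\tau_\pm\simeq R$. If $R_0$ is large, the norms in Proposition \ref{local}, restricted to $d\gtrsim R_0$, are at most $\ep_0$ for $t\le t_1$. As long as $\mk+\mo\le\ep$ on these cones, the trace inequality \eqref{trace} gives $\mk+r^{2+\ga}|\psi|_4\les\ep_0$ on them. The proof of Theorem \ref{M3} treats one cone at a time, so it gives $\mo\les\ep_0$ on them too. By the previous paragraph they persist up to $t_1$. Their fluxes are bounded by the integrals over $\Si_t$ through identity \eqref{identity}, since $t_1\ll R$.

Thus \eqref{boot} holds beyond $t_*$, a contradiction. Hence $t_*=\infty$, and statement 2 follows.

An inextendible causal geodesic reaches every $\Si_t$, because the slices are complete and their metrics are comparable on bounded time intervals. Write its tangent as $\mathsf E(T+v)$ with $|v|\le1$, and let $v_S$ be the part of $v$ tangent to $S$. Then
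\[
\frac{d\log\mathsf E}{dt}=\phi\big(k(v,v)-v\vphi\big),\qquad\frac{du}{dt}=\frac\phi a(1-v_N)\gtrsim|v_S|^2 .
\]
So $|d\log\mathsf E|\les\jt^{-1-\ga}dt+\tm^{-1-\ga}du$, and $\mathsf E$ is bounded. Hence the affine parameter is unbounded. In particular the cones are complete, and the development admits no future extension. This proves statement 1. Statement 3 is proved in Appendix \ref{secA}.\qed

\section{Bootstrap assumptions and first consequences}\label{secB}
From now on we assume \eqref{data} and \eqref{boot}. Note that $\ep^2\le\ep_0$ and $\ep^3=\ep_0^2$.

\subsection{Comparison of \texorpdfstring{$t$, $u$ and $r$}{t, u and r}}
Since $\varrho(S)\le\ep$, the scalar Sobolev and Poincar\'e inequalities of the round sphere hold on $S$. In particular
\begin{equation}\label{sob}
|U|_4\les|U^{(1)}|_2,\qquad|U|_\infty\les|U^{(1)}|_4,\qquad|(U\cdot U')^{(1)}|_2\les|U^{(1)}|_4|U'^{(1)}|_2 ,
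\end{equation}
and $|f^\circ|_\infty\les r|\nabs f|_4$. So $|\Gamma_i|_\infty\les\ep\Lambda_i$ for $i=g,b,w$, and $r|\Gaw|_4\les\ep$. Also $(\phi\trch)^\circ=O(\ep\Lg)$ and $(a\tr\theta)^\circ=O(\ep\Lb)$. By \eqref{dr},
\begin{equation}\label{dr2}
e_4r=1+O(\ep r\Lg),\qquad Nr=1+O(\ep r\Lb),\qquad e_3r=-1+O(\ep r\Lb).
\end{equation}
Integrating the first relation from the vertex or from $\Si_0$ gives $\tp\simeq\tm+t\simeq\jt+r$.

We call $\W=\{t\ge4\tm\}$ the \emph{wave zone}. On the larger set $\{t\ge2\tm\}$ we have $r\simeq t\simeq\tp$. Outside $\W$ we have $\tp\simeq\tm$, so the four rates are comparable and $r|\theta|\les1$. Finally, $\|U\|^2\simeq\int r^2|U|_2^2\,du$.

\subsection{Evolution and trace lemmas}
\begin{lem}\label{evolution}
Let $p\in\{2,4\}$. If $|\nabs_4U+\frac\la rU|_p\les\ep\Lg|U|_p+f$ on $C_u$, then
\[
r^\la|U|_p(t)\les r^\la|U|_p(t_0)+\int_{t_0}^tr^\la f\,dt' .
\]
On $\Si_t$ we have $|U|_p(u)\les|U|_p(u_0)+\big|\int_{u_0}^u|\nabs_NU|_p\,du'\big|$.
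\end{lem}
\begin{proof}
Along $\phi e_4$ the normalized area measure changes at the rate $(\phi\trch)^\circ$, and along $aN$ at the rate $(a\tr\theta)^\circ$. Use \eqref{dr2} and Gronwall's inequality, since $\int\Lg\,dt+\int\Lb\,du\les1$.
\end{proof}

\begin{lem}
Let $I$ be an interval of $u$ on $\Si_t$ on which $r\simeq r_0$, and let its length be $\ell\les r_0$. Then
\begin{equation}\label{trace}
\sup_I|U|_4^2\les\frac1\ell\int_I\big(|U^{(1)}|_2^2+\ell^2|\nabs_NU|_2^2\big)du .
\end{equation}
The same holds on $C_u$, with $t$ and $\nabs_4$. For a tensor $V$ on $\Si_t$ with $V/r\in L^2$,
\begin{equation}\label{hardy}
\|V/r\|+\sup_Sr^{\frac12}|V|_4\les\|\nab V\| .
\end{equation}
\end{lem}
\begin{proof}
The embedding $W^{1,1}(S)\subset L^2(S)$, applied to $|U|^3$, gives $|U|_6^3\les|U|_4^2|U^{(1)}|_2$. Hence
\[
\big|\partial_u|U|_4^2\big|\les|U^{(1)}|_2|\nabs_NU|_2+r^{-1}|U^{(1)}|_2^2,
\]
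which implies \eqref{trace}. The proof on $C_u$ is identical. Next integrate $|V|^2$ against $\sdiv(N/r)=(1+O(\ep))r^{-2}$ to bound $\|V/r\|$. Then apply \eqref{trace} to $|V|$ with $\ell\simeq r$.
\end{proof}

\subsection{Curvature on the spheres}
\begin{lem}\label{spheres}
We have
\begin{equation}\label{RL4}
(r\tp)^{\frac12}\Big(\frac{|\psi_{\le2}|_4}{\Lg}+\frac{|\bb|_4}{\Lw}+\frac{|\ab|_4}{\Ls}\Big)\les\mr,
\end{equation}
\begin{equation}\label{RL2}
r|(\beta,\bb)|_2\les\mr\Lb,\qquad\|\tm^{\frac s2-1}r(\beta,\bb)\|\les\mr .
\end{equation}
\end{lem}
\begin{proof}
Apply \eqref{hardy} to $\tm^{1+s/2}|\R|$, using $\tm|k|\les1$. This gives $r^{1/2}|\psi|_4\les\mr\tm^{-3/2-\ga}$, which proves the pointwise claims outside $\W$. The last claim outside $\W$ follows from $r\les\tm$.

By \eqref{bianchi} and $r|\Gaw|_4\les1$,
\begin{equation}\label{d34}
r|\nabs_4\psi_j|_2\les|\psi^{(1)}_{\le j}|_2\quad(j\ge1),\qquad r|\nabs_3\psi_j|_2\les|\psi^{(1)}|_2\quad(j\le3).
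\end{equation}
The derivatives $\nabs_4\alpha$ and $\nabs_3\ab$ are given by \eqref{frame}. It follows that
\[
\int_{C_u}\tp^s|r\nabs_4\psi_{\le2}|^2+\int_{\Si_t}\tm^s\big(|r\nabs_N(\beta,\bb)|^2+|\tm\nabs_N\ab|^2\big)\les\mr^2 .
\]
In $\W$, apply \eqref{trace} to $\psi_{\le2}$ on $C_u$, with $I=[t/2,t]$. Apply it to $\bb$ and $\ab$ on $\Si_t$, with $\ell=\tm/2$; for $\bb$ use $\tp^s\tm^2\le\tm^s\tp^2$. This proves \eqref{RL4}.

Finally let $y=r^2|(\beta,\bb)|_2$ on the interval $\{u:4\tm\le t\}$. Then $\int\tm^s|y'|^2du\les\mr^2$, and $y\les\mr t^{-\ga}$ at both endpoints. Since $s>1$, the Cauchy--Schwarz and Hardy inequalities on each half of the interval give $y\les\mr\tm^{-\ga}$ and $\int\tm^{s-2}y^2du\les\mr^2$.
\end{proof}

From \eqref{comm0}, \eqref{dr2} and \eqref{RL4} we obtain
\begin{equation}\label{comm}
\begin{aligned}
|[\nabs_4,r\nabs]U|_2&\les\ep\Lg\big(|U^{(1)}|_2+r|\nabs_4U|_2\big),\\
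|[\nabs_3,r\nabs]U|_2&\les\ep\Lw|U^{(1)}|_2+\ep\Lb\, r|(\nabs_3U,\nabs_4U)|_2,\\
|[\nabs_N,r\nabs]U|_2&\les\ep\Lw|U^{(1)}|_2+\ep|\nabs_NU|_2 .
\end{aligned}
\end{equation}

\subsection{Elliptic estimates on the spheres}
\begin{lem}\label{hodge}
Let $\DD$ be one of the four Hodge operators and $p\in\{2,4\}$. Then
\[
|U^{(1)}|_p\les r|\DD U|_p+|U|_p,\qquad|U^{(2)}|_2\les r|(\DD U)^{(1)}|_2+|U|_2 .
\]
The last terms can be dropped for $\sld_1$ and $\sld_2$, and for $\sld_1^*$ if $\overline U=0$. Moreover $r^2|\sld_1v|_2^2\ge(2-C\ep)|v|_2^2$.
\end{lem}
\begin{proof}
Rescale so that $r=1$. By \eqref{codazzi} and \eqref{RL4}, $|K-1|_4\les\ep$. Identify $TS$ isometrically with the tangent bundle of a round metric $O(\ep)$-close to $\slg$. The two connections differ by a real $1$-form $A$ times the rotation by $\pi/2$. The form $dA$ is the difference of the curvature forms, so it is $O(\ep)$ in $L^4$. A further rotation of the fibres removes the exact part of $A$. Then $|A|_\infty\les\ep$.

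Pairs of functions and symmetric traceless tensors are sections of complex line bundles. Each Hodge operator is a multiple of the $(1,0)$ or $(0,1)$ part of $\nabs$. After our identification it differs from its round counterpart by $O(\ep)(|\nabs U|+|U|)$. The first order statements hold on the round sphere, where the first eigenvalue is $2$, and so they hold on $S$.

For the second order estimate, apply the first order one to the two parts of $\nabs U$. Their commutator is a multiple of $KU$, and $|KU|_2\les|U|_4$.
\end{proof}

\subsection{Square integrability of the shear}
The pointwise bound for $\hch$ only gives $\tp^{s/2}|\hch|\les\ep\tp^{-1/2}$, which just fails to be square integrable in time. The curvature flux repairs this.

By \eqref{codazzi} and Lemma \ref{hodge}, $|\hch^{(1)}|_4\les r|\slu|_4+r|\beta|_4$. Every nonlinear term of \eqref{eqU} contains $\slu$ or $\hch$. Thus $|\nabs_4\slu+\frac3r\slu|_4\les\ep\Lg|\slu|_4+r^{-1}|\beta|_4$, and Lemma \ref{evolution} gives
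\begin{equation}\label{star}
r^2|\hch^{(1)}|_4\les r^3|\slu|_4+r^3|\beta|_4,\qquad r^3|\slu|_4(t)\les r^3|\slu|_4(t_0)+\int_{t_0}^tr^2|\beta|_4\,dt' .
\end{equation}

\begin{prop}\label{shear}
There is a function $\mm(t)$ with $\|\mm\|_{L^2}\les\ep$ such that $\tp^{s/2}|\hch^{(1)}|_4\le\mm(t)\,\tm^{\ga/2}$.
\end{prop}
\begin{proof}
Outside $\W$, the function $C\ep\jt^{-(1+\ga)/2}$ works by \eqref{boot}. Let $b(t)$ be the supremum of $t^{s/2}\tm^{-\ga/2}r|\beta|_4$ over $\Si_t\cap\W$, or $0$ if this set is empty. By \eqref{trace} with $\ell=\tm/2$, \eqref{frame} and $\tp^s\tm^2\le w_1'$,
\[
b(t)^2\les\int_{\Si_t}\tm^{-1-\ga}\big(\tp^s|\psi^{(1)}_{\le2}|^2+w_1'|\Psi_1|^2\big).
\]
The bracket has flux $\les\ep^2$ through every $C_u$, and $\tm^{-1-\ga}$ is integrable in $u$. Hence $\|b\|_{L^2}\les\ep$.

Now use \eqref{star} with $t_0=4\tm$, where $r^3|\slu|_4\les\ep\tm^{1-\ga}$ by \eqref{boot}. Since $s\le2$, we find in $\W$
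\[
t^{\frac s2}\tm^{-\frac\ga2}|\hch^{(1)}|_4\les b(t)+\ep t^{-\frac{1+\ga}2}+\frac1t\int_0^tb .
\]
By Hardy's inequality the right side has $L^2$ norm $\les\ep$ on $t\ge4$.
\end{proof}

\section{Curvature estimates (Theorem \ref{M1})}\label{secR}

\subsection{The energy identity}
Fix $j\in\{0,1,2,3\}$ and $c>0$. Let $X,Y$ be tensors on the spheres, possibly with values in a Euclidean bundle with a metric connection. Let $\DD$ be one of $\DD_j,\DD_j^*$, and suppose that
\begin{equation}\label{pair}
\nabs_3X-\frac{j+1}rX=-c\,\DD^*Y+F,\qquad\nabs_4Y+\frac{4-j}rY=\DD X+G .
\end{equation}
Let $w$ be $w_j$ or $w_j'$, and let $p$ be the exponent of $\tp$ in $w$. Put
\[
b_j^-=e_3w+\frac{2j}rw,\qquad b_j^+=\Big(\frac{2(3-j)}r-\frac{4p}{\tp}\Big)w .
\]
We have $\mathbf{Div}\,e_3=-2/r+\Gag$ and $\mathbf{Div}\,e_4=2/r+\Gag$. So \eqref{pair} and \eqref{dr2} give
\begin{equation}\label{identity}
\begin{aligned}
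\mathbf{Div}\big(w|X|^2e_3+cw|Y|^2e_4\big)={}&b_j^-|X|^2-c\,b_j^+|Y|^2+2cw(Y\cdot\DD X-X\cdot\DD^*Y)\\
&+2w(X\cdot F+cY\cdot G)+O(\ep\Lg)\,w(|X|^2+|Y|^2).
\end{aligned}
\end{equation}
The weights are chosen so that the good bulk term of each pair controls the bad one of the next.

\begin{lem}\label{weights}
For each of the two families of weights,
\[
b_j^+\ge0,\qquad -b_0^-\gtrsim\frac{w_0}{\tp},\qquad|b_j^-|+\frac{w_j}{\tp}\les b^+_{j-1}\quad(j=1,2,3).
\]
\end{lem}
\begin{proof}
In every case $p\le2(3-j)$, so $b_j^+\ge0$. Moreover $b_j^+\simeq w/r$ when the inequality is strict. Next, $e_3\tp\le2/a+4e_3r\le-1$, which gives the second claim.

For the third, note that $|b_j^-|\les w/r$ if $w$ is a power of $\tp$, and $|b_j^-|\les w\tp/(r\tm)$ in general. This settles the family $w'$, because $w'_{j-1}\ge w'_j\tp/\tm$. It also settles $j=1,2$ for the family $w$. In the remaining case, the weighted arithmetic-geometric mean inequality gives
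\[
b_2^+=\frac{\tp^{s-1}}r\big((2-s)\tp+s\tm\big)\ge\frac{\tp^{s-1}}r\,\tp^{2-s}\tm^{s-1}=\frac{w_3\tp}{r\tm}.\qedhere
\]
\end{proof}

Integrate \eqref{identity} over $\{t\le t_1,\ u\le u_1\}$. In our applications $X$ and $Y$ are bounded near the axis, and $w^{1/2}(X,Y)\in L^\infty_tL^2(\Si_t)$. So neither the axis nor spatial infinity contributes. The expression $Y\cdot\DD X-X\cdot\DD^*Y$ is a divergence on $S$. Against the volume form $\phi a\,dt\,du\,dS$, it leaves a term $\Gab\cdot X\cdot Y$. We obtain
\begin{equation}\label{energy}
\begin{aligned}
&\sup_u\int_{C_u}w|X|^2+\sup_t\int_{\Si_t}w|(X,Y)|^2+\int_\M\Big(\frac w{\tp}|X|^2+b_j^+|Y|^2\Big)\\
&\hspace{4cm}\les\int_{\Si_0}w|(X,Y)|^2+\int_\M b^+_{j-1}|X|^2+\Err,
\end{aligned}
\end{equation}
where $b_{-1}^+=0$ and
\[
\Err=\int_\M w\big(|X||F|+|Y||G|+\ep\Lb|X||Y|+\ep\Lg|(X,Y)|^2\big).
\]

\subsection{The error terms}
\begin{lem}\label{error}
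Let $(w_j)$ be either family. Let $n_0,\dots,n_4\ge0$ be functions of $(t,u)$, put $n_5=0$, and suppose that
\[
\|w_i^{1/2}n_i\|_{L^\infty_uL^2_t}+\|w_i^{1/2}(n_i+n_{i+1})\|_{L^\infty_tL^2_u}\les\ep\qquad(0\le i\le3).
\]
Write $n_{\le i}=n_0+\dots+n_i$. Suppose also that $r|X|_2\les n_j$, $r|Y|_2\les n_{j+1}$ and
\begin{equation}\label{FG}
r|F|_2\les\ep\Lw n_{\le j+1}+|\hch^{(1)}|_4\,n_{j+2},\qquad r|G|_2\les\ep\Lw n_{\le j}+\ep\Lg n_{j+1}.
\end{equation}
Then $\Err\les\ep^3$.
\end{lem}
\begin{proof}
In both families, $1\le w_i/w_{i+1}\le(\tp/\tm)^s$. So $\Err$ is bounded by integrals of two kinds,
\[
\iint\ep\Lg f_1f_2\,dt\,du\qquad\text{and}\qquad\iint\Theta f_0f_1\,dt\,du .
\]
Here $f_0$ has norm $\les\ep$ in $L^\infty_uL^2_t$, and $f_1,f_2$ have norm $\les\ep$ in $L^\infty_tL^2_u$. The factor $\Theta$ is either $\ep\Lw$ or $(\tp/\tm)^{s/2}|\hch^{(1)}|_4$.

The first kind is $\les\ep^3$ because $\Lg\les\jt^{-1-\ga}$. For the second, Proposition \ref{shear} gives
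\[
\Theta\les\mm_1(t)\,\tm^{-\frac{1+\ga}2},\qquad\mm_1=\mm+\ep\jt^{-\frac{1+\ga}2}.
\]
The integral is therefore $\les\|\tm^{-(1+\ga)/2}f_0\|_{L^2_{t,u}}\|\mm_1f_1\|_{L^2_{t,u}}\les\ep^3$.
\end{proof}

\subsection{Estimates for \texorpdfstring{$\psi^{(1)}$}{the curvature and its angular derivatives}}
We use the family $w$. Take $n_i=r|\psi_i^{(1)}|_2$ for $i\ge1$, and $n_0=r|\alpha^{(1)}|_2+r^2|\Psi_0|_2$.

First let $(X,Y)=(\psi_j,\psi_{j+1})$. By \eqref{bianchi} and \eqref{sob}, the bounds \eqref{FG} hold for $F$ and $G$. They also hold for $F^{(1)}$ and $G^{(1)}$. Applying \eqref{energy} for $j=0,1,2,3$ in turn gives
\begin{equation}\label{level0}
\mathcal N[\psi;w]^2+\sum_j\int_\M b_j^+|\psi_{j+1}|^2\les\ep_0^2 .
\end{equation}

Next let $X'=r\DD_j\psi_j$ and $Y'=r\DD_j^*\psi_{j+1}$. Apply $r\DD_j$ and $r\DD_j^*$ to the two equations. We find that $(X',Y')$ solves \eqref{pair} with $\DD=\DD_j^*$ and
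\[
F'=r\DD_jF+[\nabs_3,r\DD_j]\psi_j,\qquad G'=r\DD_j^*G+[\nabs_4,r\DD_j^*]\psi_{j+1}.
\]
By \eqref{d34} and \eqref{frame}, $r^2|\nabs_4\psi_i|_2\les n_{\le i}$. By \eqref{pair}, $r^2|\nabs_3\psi_j|_2\les n_{\le j+1}+r^2|F|_2$. So \eqref{comm} and $r\Lb\le1$ show that $F'$ and $G'$ satisfy \eqref{FG}.

By Lemma \ref{hodge}, the $X'$ of pair $j$ is bounded in $L^2(S)$ by $\psi_j$ and the $Y'$ of pair $j-1$. Using \eqref{level0}, we may again apply \eqref{energy} for $j=0,1,2,3$ in turn. Lemma \ref{hodge} then yields $\mathcal N[\psi^{(1)};w]\les\ep_0$.

\subsection{Estimates for \texorpdfstring{$\D\R$}{DR}}
Since $\R$ is divergence free, commuting two covariant derivatives gives
\[
\D^a(\D_\mu\R)_{abcd}=(\R*\R)_{\mu bcd},
\]
where $\R*\R$ is a sum of contractions of $\R\otimes\R$. So the $\Psi_j$ satisfy \eqref{bianchi} with components of $\R*\R$ added, and with $\D$ acting on the index $\mu$.

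On that index, replace $\D$ by the connection
\[
\widetilde\D_XV=\D_XV+\g(V,T)\D_XT-\g(V,\D_XT)T,
\]
which preserves $\g$ and $T$. We have $\D_3T,\D_4T=\Gag$ and $\D_AT=\Gaw$. The change therefore adds $\Gag\cdot X+\Gaw\cdot Y$ to $F$, and $\Gag\cdot Y+\Gaw\cdot X$ to $G$. So with the family $w'$ and $n_i=r|\Psi_i|_2$, Lemma \ref{error} covers every term except $\R*\R$.

The \emph{signature} of a null component is its number of indices $3$ minus its number of indices $4$. It is additive under contraction. The component $\psi_i$ has signature $i-2$, and the index $\mu$ contributes at most $1$. So the products $\psi_i\cdot\psi_l$ in $F$ have $i+l\le j+4$, and those in $G$ have $i+l\le j+3$. By \eqref{RL4},
\[
r\,(w_j')^{\frac12}|\psi_i\cdot\psi_l|_2\les\ep^2\tp^{-\frac32-\ga}\Big(\frac{\tp}{\tm}\Big)^{p_i+p_l-d_j},
\]
where
\[
(p_0,\dots,p_4)=(0,0,0,\tfrac12,1+\ga),\qquad(d_0,\dots,d_3)=(0,\tfrac12+\ga,1+\ga,\tfrac32+\ga).
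\]
The exponent $p_i+p_l-d_j$ is at most $\frac12$, with one exception: the product $\alpha\cdot\ab$ in $F$ for $j=0$.

In all other cases, and also for $\alpha\cdot\ab$ outside $\W$, the right side is $\les\ep^2\tp^{-1-\ga}\tm^{-1/2}$. This has norm $\les\ep^2$ in $L^1_tL^2_u$. For the exception in $\W$,
\[
r\,(w_0')^{\frac12}|\alpha\cdot\ab|_2\les\ep\tm^{-1-\ga}\cdot r\tp^{\frac s2}|\alpha^{(1)}|_2 .
\]
This has norm $\les\ep^2$ in $L^1_uL^2_t$, and it is paired with the flux of $X=\Psi_0$. So $\Err\les\ep^3$ in every case.

Applying \eqref{energy} for $j=0,1,2,3$ gives $\mathcal N[\Psi;w']\les\ep_0$. Theorem \ref{M1} is proved.\qed

\section{Maximal connection estimates (Theorem \ref{M2})}\label{secK}

\subsection{A radial elliptic estimate}
\begin{lem}\label{elliptic}
Let $0<m-\la<2$, and let $\ep$ be small in terms of $m$ and $\la$. If $(f,v)$ solves \eqref{radial} on $\Si_t$ and $r^{\la-1/2}(f,v)^{(1)}\in L^2$, then
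\[
\|r^{\la-\frac12}(f,v)^{(1)}\|+\|r^{\la+\frac12}\nabs_N(f,v)\|+\sup_Sr^{1+\la}|(f,v)|_4\les\|r^{\la+\frac12}(P,Q)\| .
\]
\end{lem}
\begin{proof}
Put $A=m-\la$ and $U=(U_0,U_1)=r^{1+\la}(f,v)$. The system becomes
\[
r\nabs_NU+MU=r^{2+\la}(P,Q)+O(\ep)U,\qquad MU=\big(AU_0+r\sld_1U_1,\ (A-1)U_1+r\sld_1^*U_0\big).
\]
The operator $M$ is symmetric on each sphere, and
\[
\langle(MU)_0,r\sld_1U_1\rangle-A\langle(MU)_1,U_1\rangle=|r\sld_1U_1|_2^2-A(A-1)|U_1|_2^2 .
\]
Since $A(A-1)<2$, Lemma \ref{hodge} gives $|U_1^{(1)}|_2\les|MU|_2$. Since $A\ne0$, the two components of $MU$ then bound $U_0$ and $r\sld_1^*U_0$. So $|U^{(1)}|_2\les|MU|_2$.

Square the equation and integrate it over $\Si_t$ against $r^{-3}$. It remains to show that the cross term satisfies
\begin{equation}\label{cross}
\int_{\Si_t}2r^{-2}\,\nabs_NU\cdot MU=O(\ep)\int_{\Si_t}r^{-3}\big(|U^{(1)}|^2+|r\nabs_NU|^2\big).
\end{equation}
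Let $q=A|U_0|^2+(A-1)|U_1|^2+2U_1\cdot r\sld_1^*U_0$. Then
\[
2\nabs_NU\cdot MU=Nq-2U_1\cdot[\nabs_N,r\sld_1^*]U_0+2r\big(NU_0\cdot\sld_1U_1-U_1\cdot\sld_1^*NU_0\big).
\]
Each of the three terms obeys \eqref{cross}.
\begin{itemize}
\item For the first, integrate by parts and use $\sdiv(r^{-2}N)=O(\ep)r^{-3}$. The boundary terms vanish along sequences $r\to0$ and $r\to\infty$, because $\int|U^{(1)}|_2^2\,dr/r<\infty$.
\item For the second, $U_0$ is a pair of scalars, so
\[
[\nabs_N,r\nabs]U_0=\Big(\frac{Nr}r\slg-\theta\Big)\cdot r\nabs U_0+r\nabs\log a\;NU_0 .
\]
The first coefficient is $O(\ep/r)$ in $L^4(S)$ and the second is $O(\ep)$. Use $|U_1|_4\les|U_1^{(1)}|_2$.
\item The third is a divergence on $S$. The volume form is $a\,du\,dS$, and $r\nabs\log a=O(\ep)$.
\end{itemize}
This proves the two $L^2$ bounds. The $L^4$ bound follows from \eqref{trace} with $\ell\simeq r$.
\end{proof}

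\subsection{Estimates for \texorpdfstring{$Z$ and $\kah$}{the components of k and the lapse}}
By \eqref{sob}, $|(\Gaw\cdot\Gaw)^{(1)}|_2\les\ep^2\Lb\Lw$. Moreover
\begin{equation}\label{quad}
\int\tp^{s+2}\Lb^2\Lw^2\,du=\int\tm^{-1-2\ga}du\les1 .
\end{equation}
With Theorem \ref{M1} this gives $\|r^{s/2}(P,Q)^{(1)}\|\les\ep_0$ in both cases of \eqref{radial}. Lemma \ref{elliptic} applies with $\la=\ga$ and $m=1,2$. It gives
\[
\|r^{\frac s2-1}Z^{(1)}\|+\|r^{\frac s2}\nabs_NZ\|\les\ep_0 .
\]
The pair $f'=r\sld_1v$, $v'=r\sld_1^*f$ solves \eqref{radial} with
\[
P'=r\sld_1Q+\frac{f'}r+[\nabs_N,r\sld_1]v,\qquad Q'=r\sld_1^*P-\frac{v'}r+[\nabs_N,r\sld_1^*]f .
\]
By \eqref{comm}, the commutators are $\les\ep^2\Lg\Lw+\ep|\nabs_NZ|_2$ in $L^2(S)$. So $\|r^{s/2}(P',Q')\|\les\ep_0$. A second application of Lemma \ref{elliptic}, with Lemma \ref{hodge} and \eqref{comm}, proves \eqref{ZL2} and
\begin{equation}\label{Zfar}
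|Z^{(1)}|_4\les\ep_0r^{-1-\ga}.
\end{equation}
In both applications the finiteness hypothesis follows from Proposition \ref{local}. Finally, \eqref{eqkah} and Lemma \ref{hodge} give
\begin{equation}\label{kah}
|\kah^{(1)}|_p\les r|(\beta,\bb)|_p+|Z^{(1)}|_p\qquad(p=2,4).
\end{equation}

\subsection{Estimates near the axis}
We first prove \eqref{VL2}. We have $\|\tm^{s/2-1}Z^{(1)}\|\les\ep_0$, by \eqref{ZL2} outside $\W$ and by \eqref{Zfar} in $\W$. With \eqref{kah} and \eqref{RL2}, this gives the case $l=0$.

Let $B$ be a tensor on $\Si_t$, with $\sdiv$ and $\curl$ acting on one of its indices. Let $h$ be a power of $\tm$. Two integrations by parts give
\[
\|h\nab B\|^2\les\|h(\sdiv B,\curl B)\|^2+\|hB/\tm\|^2+\int_{\Si_t}h^2|\Ric||B|^2 .
\]
By \eqref{RL4}, $r|\Ric|_4\les\ep/\tm$. By \eqref{sob}, the last integral is then $\les\ep(\|hB/r\|+\|h\nab B\|)\|hB/\tm\|$. In view of \eqref{hardy}, it can be dropped.

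Apply this inequality to $B=V$ with $h=\tm^{s/2}$, and then to $B=\nab V$ with $h=\tm^{s/2+1}$. In both cases $\sdiv$ and $\curl$ act on an index of $V$. By \eqref{maximal} and $\tm|V|\les\ep$, they are bounded by
\[
|\R|+\tm^{-1}|V|\qquad\text{and}\qquad|\D\R|+\tm^{-1}(|\R|+|\nab V|)+\tm^{-2}|V|,
\]
respectively. This gives the cases $l=1,2$. The $L^4$ bound in \eqref{VL2} follows from \eqref{hardy}.

Where $r\ge\jt/4$, the bound \eqref{Zfar} says that $|Z^{(1)}|_4\les\ep_0\Lg$. Where $r\le\jt/4$, we have $\tau_\pm\simeq\jt$. On the sphere $r=\jt/4$ we have $|V|_4\les\ep_0\Lg$, by \eqref{Zfar}, \eqref{kah} and \eqref{RL4}. Integrating $|\nab V|_4\les\ep_0r^{-1/2}\jt^{-3/2-\ga}$ inward from it, we get
\[
|Z^{(1)}|_4\les|V|_4+r|\nab V|_4\les\ep_0\Lg .
\]
So this bound holds everywhere. The bounds for $\kah$ now follow from \eqref{kah} and Lemma \ref{spheres}. Integrating $N\vphi$ from infinity gives $|\vphi|\les\ep_0\tp^{-\ga}$. Theorem \ref{M2} is proved.\qed

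\section{Null connection estimates (Theorem \ref{M3})}\label{secO}
We integrate along $C_u$, starting from the vertex if $u\ge0$ and from $\Si_0$ if $u<0$. At the vertex, $r^3\slu$ and $r^2\nu$ vanish. On $\Si_0$ their $L^4(S)$ norms are $\les\ep_0r^2\Lg$ and $\les\ep_0r\Lb$. Both $r^2\Lg$ and $r\Lb$ increase along $C_u$.

\subsection{Estimates for \texorpdfstring{$\hch$ and $\trch$}{the shear and the expansion}}
By \eqref{RL4} and $\ga<1$, we have $\int r^2|\beta|_4\,dt\les\ep_0r^{5/2}\tp^{-3/2-\ga}$. So \eqref{star} gives
\begin{equation}\label{UL4}
r|\slu|_4+|\hch^{(1)}|_4\les\ep_0\Lg,\qquad\text{and}\quad(r\tp)^{\frac12}|\slu|_4\les\ep_0\Lg\quad\text{if }u\ge0 .
\end{equation}
Let $x=\trch-2/r$. Then $\nabs x=\slu-\trch\,\epsilon$, so $r|\nabs x|_4\les\ep_0\Lg$. Since $\trchb=2\delta-\trch$, the Gauss equation reads
\[
K=r^{-2}+r^{-1}(x-\delta)-\rho+\Gag\cdot\Gaw .
\]
By the Gauss--Bonnet theorem, $\overline K=r^{-2}$. Hence $|\overline x|\les\ep_0\Lg$, and so $|x^{(1)}|_4\les\ep_0\Lg$.

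\subsection{Estimates for \texorpdfstring{$\eta$}{the torsion} and the metric}
The right side of \eqref{eqnu} is now $\les\ep_0r^{-2}\Lg$ in $L^4(S)$. Since $\int\Lg\,dt\les r\Lb$, Lemma \ref{evolution} gives $r|\nu|_4\les\ep_0\Lb$. By \eqref{codazzi} and the definition of $\nu$,
\begin{equation}\label{hodgeeta}
\sld_1\eta=\big(-\nu-\rhoc+r^{-1}\Gag+\Gag\cdot\Gag,\ \sic\big).
\end{equation}
So $|\eta^{(1)}|_4\les\ep_0\Lb$ by Lemma \ref{hodge}. Finally,
\[
e_4\log a=-2\omega,\qquad\mathcal L_{\phi e_4}(r^{-2}\slg)=r^{-2}\big(2\phi\hch+(\phi\trch)^\circ\slg\big).
\]
The coefficients are $O(\ep_0\Lg)$, which is integrable along $C_u$. Hence $|a-1|+\varrho(S)\les\ep_0$. Theorem \ref{M3} is proved.\qed

\appendix
\section{The remaining norms}\label{secA}
We prove statement 3 of Theorem \ref{main}. The solution is now global, and all previous estimates hold with $C\ep_0$ in place of $\ep$. We use the following further identities from \cite[Chapters 1 and 7]{CK}:
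\begin{equation}\label{extra}
\begin{gathered}
\nab_Tk=E-\nab^2\vphi+V\cdot V,\qquad(\nabs_T\chi,\ \nabs_4\hch,\ \nabs_4\hchb)=\psi_{\le2}+r^{-1}\Gaw^{(1)}+\Gab\cdot\Gaw,\\
[\nabs_4,\nabs_T]U=\Gag\cdot(\nabs_TU,\nabs_4U)+\Gab\cdot\nabs U+(\sigma+\Gab\cdot\Gab)\cdot U .
\end{gathered}
\end{equation}

\begin{prop}\label{more}
Let $n=r|\psi^{(1)}_{\le2}|_2$ and $\mu=-\divs\eta-\rhoc$.
\begin{enumerate}
\item[(a)] $\|r^{-1}\tm^{s/2+1}\psi^{(1)}\|\les\ep_0$. This bound, the bound for $\mathcal N[\psi^{(1)};w]$ and \eqref{RL4} remain true with $(\rhoc,\sic)$ in place of $(\rho,\sigma)$.
\item[(b)] $\|r^{s/2-1}\kah^{(2)}\|+\|\tm^{s/2}(\nabs_N\kah)^{(1)}\|+\|r^{s/2-2}\vphi\|\les\ep_0$.
\item[(c)] $(r\tp)^{1/2}|(\nabs_NZ,\nab^2\vphi,T\delta,\nabs_T\epsilon)|_4\les\ep_0\Lw$ and $(r\tp)^{1/2}|(\nabs_N\kah,\nabs_T\kah)|_4\les\ep_0\Ls$.
\item[(d)] $r|\slu^{(1)}|_2\les\ep_0\Lg$ and $|(\hch,(\trch)^\circ,\eta)^{(2)}|_2+r|\mu^{(1)}|_2\les n+\ep_0\Lb$.
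\item[(e)] For $u\ge1$, $(r\tp)^{1/2}|\nab_T(\nab\vphi,\nab\phi)|_4\les\ep_0\Lw$.
\item[(f)] For $u\ge1$, $(r\tp)^{1/2}|\nabs_T\eta|_4\les\ep_0\Ls$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) In $\W$ the first bound is contained in $\mr$. Outside $\W$ it follows from \eqref{frame} and \eqref{hardy}. Next put $y=r\tp^{s/2}|(\hch\otimes\hchb)^{(1)}|_2$. By \eqref{sob}, $y\les\ep_0r\Lb\tp^{s/2}|\hch^{(1)}|_4$. So $y\les\ep_0\mm(t)$, which gives the flux. Also $y\les\ep_0^2r\tp^{-3/2}\tm^{-\ga}$, which gives the other bounds.

(b) By \eqref{eqkah} and Lemma \ref{hodge}, $|\kah^{(2)}|_2\les r|\psi^{(1)}_{\le3}|_2+|Z^{(2)}|_2$. This bounds the first term. The second is bounded by \eqref{eqkah} and \eqref{quad} in $\W$, and by \eqref{VL2} outside $\W$. For the third, Lemma \ref{evolution} gives $|\vphi|_2\les\int_r^\infty|N\vphi|_2\,dr'$, and Hardy's inequality applies because $s>1$.

(c) Outside $\W$ the spatial derivatives are bounded by \eqref{VL2}. In $\W$ they are given by \eqref{radial} and \eqref{eqkah}, where $|\Gaw\cdot\Gaw|_4\les\ep_0^2\tp^{-1}\Lw$. The time derivatives are given by \eqref{extra}, and $E(N,\cdot)$ does not contain $\ab$.

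(d) We claim that $\int r^{-1}\tp^{s+1}n^2\,dt\les\ep_0^2$ on each cone. In $\W$ this is the flux bound. Outside $\W$, \eqref{frame} gives $n\les r^2|\Psi_{\le2}|_2+r|\psi|_2$. There we use the flux of $\Psi$, \eqref{RL4} and $t\le4\tm$. By Cauchy--Schwarz, the claim gives
\[
\int rn\,dt\les\ep_0r^2\Lg,\qquad\int n\,dt\les\ep_0r\Lb .
\]
Lemma \ref{hodge}, \eqref{codazzi} and \eqref{hodgeeta} give
\[
|\hch^{(2)}|_2\les r|\slu^{(1)}|_2+n,\qquad|\eta^{(2)}|_2\les r|\nu^{(1)}|_2+n+\ep_0\Lg .
\]
Commute \eqref{eqU} and \eqref{eqnu} with $r\nabs$, using \eqref{comm}, \eqref{sob} and these two bounds. The first equation gives
\[
|(\nabs_4+\tfrac3r)\slu^{(1)}|_2\les\ep_0\Lg|\slu^{(1)}|_2+r^{-2}n .
\]
So $r|\slu^{(1)}|_2\les\ep_0\Lg$ by Lemma \ref{evolution} and \eqref{data}. The second then gives
\[
|(\nabs_4+\tfrac2r)\nu^{(1)}|_2\les\ep_0\Lg|\nu^{(1)}|_2+r^{-2}(n+\ep_0\Lg).
\]
So $r|\nu^{(1)}|_2\les\ep_0\Lb$, and (d) follows.

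(e) Let $\dot\vphi=\partial_t\vphi$. Since $\partial_tg=-2\phi k$, the lapse equation gives
\[
\Delta\dot\vphi+2\nab\vphi\cdot\nab\dot\vphi=\phi\big(T|k|^2-2k\cdot\nab^2\vphi-4k(\nab\vphi,\nab\vphi)\big).
\]
Put $Y=\nab\dot\vphi+\phi|k|^2N$. In $\sdiv Y$, the term $T|k|^2$ becomes $e_4|k|^2$. By (c) and \eqref{extra}, $r|\nabs_4(\delta,\epsilon,\kah)|_4\les\ep_0\Lw$. In $\curl Y$ only angular derivatives of $a\phi|k|^2$ occur, because $N=-a\nab u$.

So the normal and tangential parts of $Y$ solve \eqref{radial} with $m=1$ and
\[
r|(P,Q)|_2\les\ep_0^2\Lb\Lw+\ep_0|Y^{(1)}|_2 .
\]
Lemma \ref{elliptic} and \eqref{quad} give $r^{1+\la}|Y|_4\les\ep_0^2\jt^{\la-1-\ga}$ for $\la=-\frac12$ and for $\la=\ga$. Integrating from infinity gives $|\dot\vphi|_4\les\ep_0^2\jt^{-1-\ga}$. For $u\ge1$ we have $\tp\simeq t$, so this bound and the case $\la=-\frac12$ prove (e).

(f) Let $\mathcal E$ denote any term with $|\mathcal E|_4\les\ep_0r^{-3/2}\tp^{-1/2}\Lw$. Examples are $r^{-1}\psi_{\le3}$, $\Gaw\cdot\psi_{\le2}$ and $r^{-1}\Gab\cdot\Gaw^{(1)}$. By (c) and (e), so is $r^{-1}\nabs_T\etab$. Commuting the last equation of \eqref{null4} with $\nabs_T$ gives
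\[
(\nabs_4+\tfrac1r)\nabs_T\eta=-\nabs_T\beta+\Gag\cdot\nabs_T\eta+\mathcal E .
\]
By \eqref{bianchi}, $\nabs_4\bb=\sld_1^*(\rho,\sigma)+\mathcal E$ and $\nabs_3\beta=\nabs_4\bb+2\nabs\rho+\mathcal E$.

Write $\bb=\sld_1^*(f,f_*)$, so that $|\nabs(f,f_*)|_4\les|\bb|_4$. By \eqref{comm0}, $\phi\nabs_4\nabs f=\nabs(\phi e_4f)+\mathcal E$, and the same holds for $f_*$. Hence $\sld_1^*\big(\phi e_4(f,f_*)-\phi(\rho,\sigma)\big)=\mathcal E$. Lemma \ref{hodge} now gives $\nabs\rho=\nabs_4\nabs f+\mathcal E$.

It follows that $\nabs_T\beta=\nabs_4B+\mathcal E$, where $B=\frac12(\beta+\bb)+\nabs f$ satisfies $|B|_4\les|\psi_{\le3}|_4$. Lemma \ref{evolution}, applied to $\nabs_T\eta+B$ from the vertex, gives
\[
r|\nabs_T\eta+B|_4\les\ep_0\int(r\tp)^{-\frac12}\Lw\,dt\les\ep_0(r/\tp)^{\frac12}\Ls .\qedhere
\]
\end{proof}

It remains to compare notation. The quantities $\mathcal B^q_{p,d}[U]$, $\mathcal E^q_{p,d}[U]$, $\mathcal F^q_{p,d}[U]$ and $\mathcal D^q_{p,d}[U]$ of \cite{Shen} are bounded, up to a constant, by
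\[
\int_\M r^{p-1}\tm^d|U^{(q)}|^2,\quad\sup_u\int_{C_u}r^p\tm^d|U^{(q)}|^2,\quad\sup_t\int_{\Si_t}r^p\tm^d|U^{(q)}|^2,\quad\sup_Sr^{p+3}\tm^d|U^{(q)}|_4^2 .
\]
The norm $\mathcal D^{(\infty)}$ uses $|U|_\infty$ instead, and a left superscript $i$ restricts to $u\ge1$. Using $r,\tm\le\tp$, the entries are obtained as follows.
\begin{itemize}
\item The curvature norms follow from $\mr\les\ep_0$, \eqref{RL4} and (a). Those of $\nabs_4\alpha$, $\nabs_3\ab$ and $\nabs_T\psi$ follow from \eqref{frame}. The flux of the term $\Gab\cdot\ab$ in $\nabs_T\bb$ is bounded by \eqref{RL4}.
\item The maximal norms follow from Theorem \ref{M2}, \eqref{hardy}, (b), (c) and (e).
\item The null norms follow from Theorem \ref{M3}, \eqref{UL4}, (d) and (f). To integrate (d), use the bounds for $n$ in $\mr$, together with $\tp^s\Lg^2=\tp^{-1}$ and $\tp^s\Lb^2\le\tm^{-1}$. The integrals converge because these entries have $p<s$.
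\end{itemize}
The proof of Theorem \ref{main} is complete.

\end{document}
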